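# Optimal Rounding of Distances for Dispersing Facilities on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\delta$-dispersion, we place as many points as possible on a graph with unit-length edges, at pairwise distance at least $\delta$. Hartmann and Lendl showed that the optimum is unchanged when $\delta$ is rounded up to the next fraction with numerator at most $2L+2$, where $L$ bounds the length of a longest path.

We determine exactly how far $\delta$ can be rounded. For every rational distance we list paths, cycles and dumbbells that prevent further rounding, and we show that nothing else does. This gives the optimal rounding for every $\delta$ and every graph class closed under subgraphs. In particular, the best possible bound on the numerator is $2L-1$. The rounded set is found by a single linear program.

We also classify the complexity of $\delta$-dispersion for the parameter treewidth, for every efficiently comparable $\delta$. W[1]-hardness was known for one specially constructed irrational distance. We prove it for every irrational distance that is not a Liouville number, hence for all algebraic irrationals. For Liouville numbers the problem is neither FPT nor W[1]-hard, assuming the almost-everywhere version of ETH.

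## 1 Introduction

Let $G$ be a graph whose edges are segments of length one. Its vertices and the interior points of its edges form a metric space $P(G)$ with the shortest path distance $d$. For a real $\delta>0$, a set $S\subseteq P(G)$ is *$\delta$-dispersed* if $d(p,q)\ge\delta$ for all distinct $p,q\in S$. We write $\delta\text{-disp}(G)$ for the largest size of such a set. For fixed $\delta$, the problem $\delta$-Dispersion asks whether $\delta\text{-disp}(G)$ is at least a given integer.

As a function of $\delta$, the optimum is a non-increasing step function. We call $\delta$ a *threshold* of $G$ if $\delta'\text{-disp}(G)<\delta\text{-disp}(G)$ for all $\delta'>\delta$. A distance can be rounded up to the next threshold and no further. We ask which numbers occur as thresholds.

### 1.1 Known and related results

Chandrasekaran and Daughety [3] gave polynomial time algorithms for dispersion on trees, and Tamir [15] studied general networks. Grigoriev, Hartmann, Lendl and Woeginger [5] showed that $\frac ab$-Dispersion, with $a,b$ coprime, is polynomial time solvable for $a\le2$ and NP-hard otherwise. Janßen [11] recently studied its approximability.

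The closest work is the rounding theorem of Hartmann and Lendl [8]. If the paths of $G$ have length at most $L$, then every threshold of $G$ is a fraction with numerator at most $2L+2$. Their proof pushes the points apart in polynomially many phases. The theorem yields an algorithm with running time $L^{O(t)}n^{O(1)}$ on $n$-vertex graphs of treewidth $t$. Tamir [14] had earlier obtained a rounding result of this kind for the related covering problem.

Hartmann and Marx [9], who use the rounding theorem with the bound $2n$, determined the optimal dependence on treewidth for every rational distance. They also constructed one irrational distance, $(4\sum_{j\ge1}2^{-2^j})^{-1}$, for which the problem is W[1]-hard for the parameter pathwidth. Their result does not cover distances such as $\sqrt2$.

### 1.2 Our contribution

Our main result is an optimal rounding theorem (Section 3). We attach to each rational $\delta$ an explicit finite list of *$\delta$-obstructions*. Every graph with threshold $\delta$ contains one of them as a subgraph, and every $\delta$-obstruction has threshold $\delta$. The proof does not use the theorem of [8]. It has the following consequences.

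- We obtain all thresholds of any graph class that is closed under taking connected subgraphs.
- For every $\delta$ and $L$ we obtain the largest distance to which $\delta$ can be rounded on graphs with paths of length at most $L$. Its numerator is at most $2L-1$, which is tight for every $L$. The numerator alone does not decide the matter: for $L=3$, the number $\frac52$ is a possible threshold and $\frac53$ is not.
- A dispersed set can be rounded by one linear program, and no point has to leave its edge.

We also show that longest paths cannot be replaced by longest induced paths.

Next we show that algorithms may round *down* as well as up (Section 4). The running time then depends on the numerator of any sufficiently good approximation of $\delta$, which may be far smaller than $L$.

Together with a new reduction, this gives a trichotomy for efficiently comparable $\delta$ and the parameter treewidth (Section 5).

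- For rational $\delta$, the problem is FPT, as was known.
- For irrational $\delta$ that is not a Liouville number, it is W[1]-hard, and ETH excludes time $f(t)\,n^{o(t)}$.
- For Liouville numbers, it is neither FPT nor W[1]-hard. This case assumes the almost-everywhere ETH, which is stronger than ETH.

Proofs of statements labelled $(\star)$ are given in the appendix.

## 2 Preliminaries

Graphs are finite, simple and connected, and have at least one edge. Subgraphs need not be induced. The length of a path is its number of edges. We write $p(u,v,\lambda)$ for the point of the edge $\{u,v\}$ at distance $\lambda$ from $u$. A set is *strictly $\delta$-dispersed* if all its pairwise distances exceed $\delta$. So $\delta$ is a threshold exactly if every strictly $\delta$-dispersed set has fewer than $\delta\text{-disp}(G)$ points.

We write $\mathsf{pw}$ for the pathwidth and $\mathsf{fvs}$ for the minimum size of a feedback vertex set. For background on parameterized complexity, see [4].

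**Lemma 1** ([8], based on [5, 12])**.** *Given positive integers $a,b$ and a tree decomposition of $G$ of width $t\ge2$, one can compute $\frac ab\text{-disp}(G)$ in time $(2a)^t(bn)^{O(1)}$.*

Let $\|x\|$ be the distance from $x$ to the nearest integer. An irrational $\theta$ is a *Liouville number* if for every $r$ there are infinitely many integers $a\ge1$ with $\|a\theta\|<a^{-r}$. This property is invariant under $\theta\mapsto1/\theta$, and no algebraic number has it. The continued fraction convergents $p_i/q_i$ of an irrational $\theta$ are in lowest terms and satisfy $|\theta-p_i/q_i|<1/(q_iq_{i+1})$; see [7].

As in [9], a real number is *efficiently comparable* if it can be compared with a given rational in polynomial time. All real algebraic numbers are efficiently comparable.

For an algorithm deciding 3-SAT, let $T(m)$ be its worst-case running time on formulas with at most $m$ clauses. By [10], the *Exponential Time Hypothesis* (ETH) can be stated as follows: there is an $\varepsilon>0$ such that every algorithm has $T(m)>2^{\varepsilon m}$ for infinitely many $m$. The *almost-everywhere ETH* demands this for all but finitely many $m$.

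## 3 Rounding the Distance

A path of length $a$ has the threshold $\frac ab$, since $b+1$ points fit on it without slack. Numerators can also exceed the length of a longest path. Consider a triangle with a pendant edge, whose longest path has length $3$. The leaf has distance $\frac52$ from the midpoint of the opposite edge, and $\frac52$ is a threshold. The numerator $5$ is the length of the closed walk from the leaf around the triangle and back. In general, a parity condition decides whether such a walk causes a threshold.

Let $\ell\ge0$ and $c_1,c_2\in\{0,3,4,5,\dots\}$. The *dumbbell* $D(c_1,\ell,c_2)$ consists of a path of length $\ell$ with ends $w_1,w_2$, called the *bridge*, and a cycle of length $c_i$ through $w_i$ for each $i$ with $c_i>0$. These parts are otherwise disjoint. Its *perimeter* is $c_1+2\ell+c_2$. For a distance $\delta$, put
$$\mu(c)=\max\{1,\lfloor c/\delta\rfloor\}.$$
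For $c\geq 3$, this is the maximum size of a $\delta$-dispersed set on a cycle of length $c$.

**Definition 2.** Let $\delta=\frac ab$ with $a,b$ coprime. The *$\delta$-obstructions* are

- the path of length $a$;
- the cycle of length $a$, if $a\ge3$ and $b\ge2$;
- the dumbbells $D(c_1,\ell,c_2)$ of perimeter $a$ with $\mu(c_1)+\mu(c_2)\equiv b\pmod 2$.

An irrational distance has no obstructions.

**Theorem 3.**

1. *Let $S$ be a $\delta$-dispersed set in $G$ with $|S|\ge2$. One linear program, of size polynomial in $n$ and $|S|$, yields a distance $\delta'\ge\delta$ and a $\delta'$-dispersed set of size $|S|$ such that $G$ contains a $\delta'$-obstruction as a subgraph.*
2. *Every $\delta$-obstruction has the threshold $\delta$.*

### 3.1 Overview

We keep each point on its edge and maximize the minimum distance. An optimal solution is blocked by a walk that meets the solution at regular intervals (Lemma 4). Along this walk, the distance to the solution is a periodic function. Hence the walk can return to a vertex only in a very restricted way, and this exposes an obstruction (Lemma 5). These two lemmas prove part 1. Lemma 6 proves part 2.

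The first step is modelled on the tight cycles of circular colorings [6]. It uses the usual doubled constraint graph for inequalities in two variables with coefficients $\pm1$; see [13].

### 3.2 Tight Walks

We view a two-way infinite walk $(v_i)_{i\in\mathbb Z}$ in $G$ as a unit speed map $W:\mathbb R\to P(G)$ with $W(i)=v_i$. It is a *tight walk* for a $\delta$-dispersed set $S$ if there is a set of *marks* $M=\phi+\delta\mathbb Z$ such that $W(M)\subseteq S$, and $W$ is a shortest path between any two consecutive marks. In particular, $W$ is injective on the closed interval between consecutive marks, so it can turn around only at marks.

**Lemma 4.** *From a $\delta$-dispersed set $S$ with $|S|\ge2$, one linear program yields a rational $\delta'\ge\delta$ and a $\delta'$-dispersed set of size $|S|$ that has a tight walk.*

*Proof.* For each $p\in S$ fix an edge $e_p$ containing $p$, and let the variable $\lambda_p\in[0,1]$ be the position of $p$ on it. We define *routes* between distinct points $p,q$ of $S$.

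- If $e_p\ne e_q$, there are four routes. Each runs from $p$ to an end of $e_p$, then along a shortest path to an end of $e_q$, and then to $q$.
- If $e_p=e_q$, the only route is the segment between $p$ and $q$. We keep the order of the two points on this edge.

The length of each route is an affine function of $\lambda_p,\lambda_q$ with integer coefficients. The shortest route has length $d(p,q)$.

Maximize $z$ subject to every route having length at least $z$. This program is bounded, and $S$ is a feasible solution with $z=\delta$. Take an optimal solution $S'$, with value $\delta'$. Then $\delta'\geq\delta$ is rational. Call a route *tight* if its length is $\delta'$. Tight routes are shortest paths.

We define a digraph. A point $p\in S'$ in the interior of an edge has two nodes $p^+,p^-$, one for each direction along the edge. A point on a vertex has a single node $p^+=p^-$. Suppose a tight route leaves $p$ in direction $\sigma$, and its reverse leaves $q$ in direction $\tau$. Then we add the arcs
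$$p^\sigma\to q^{-\tau}\qquad\text{and}\qquad q^\tau\to p^{-\sigma}.$$

Assume that the digraph is acyclic. Number its nodes by integers $h$ that increase along arcs. Move each point $p$ by the signed amount $\varepsilon\,(h(p^+)-h(p^-))$ in direction $+$. Points on vertices do not move. The length of a tight route as above changes by
$$\varepsilon\big(h(q^{-\tau})-h(p^\sigma)\big)+\varepsilon\big(h(p^{-\sigma})-h(q^\tau)\big)\ \ge\ 2\varepsilon .$$
For small $\varepsilon>0$, all points stay on their edges and all other routes remain longer than $\delta'$. This contradicts optimality.

So the digraph has a directed cycle. Concatenate the corresponding routes and repeat them periodically. The resulting curve passes straight through those points of $S'$ that are not vertices. It therefore traverses whole edges, and it is a tight walk. $\square$

### 3.3 Finding an Obstruction

**Lemma 5.** *Let $\delta=\frac ab$ with $a,b$ coprime. If a $\delta$-dispersed set $S$ in $G$ has a tight walk, then $G$ contains a $\delta$-obstruction.*

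*Proof.* Assume that $G$ contains none. Then $G$ has no path of length $a$, so $a\ge2$. We will use that $\mathbb Z\cap\delta\mathbb Z=a\mathbb Z$.

**Small cases.** Suppose $b=1$, and let $m$ be a mark. Then $W$ is a shortest path on $[m,m+a]$. If $m$ is an integer, this is a path of length $a$ in $G$. Otherwise it contains the vertices $v_i,\dots,v_{i+a-1}$, where $i=\lceil m\rceil$. The vertex $v_{i-1}$ is none of these: it is adjacent to $v_i$, and it has distance less than $1$ from $W(m)$, whereas $v_{i+1},\dots,v_{i+a-1}$ have distance more than $1$. Again we have a path of length $a$. Hence $b\ge2$.

Suppose $a=2$. Then $G$ is a single edge, so $W$ turns around at every integer. Thus all integers are marks, which forces $a=1$. Hence $a\ge3$, and by our assumption $G$ has no cycle of length $a$.

**Repetitions.** For every real $x$ we have
$$d(W(x),S)=\operatorname{dist}(x,M).\tag{1}$$
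Indeed, let $m$ be a mark nearest to $x$, and let $r=|x-m|\le\delta/2$. Then $d(W(x),W(m))=r$, and every other point of $S$ has distance at least $\delta-r\ge r$ from $W(x)$.

A *repetition* is an interval $[i,j]$ with $i<j$ and $v_i=v_j$. It is *minimal* if it contains no other repetition. Any $a+1$ consecutive terms of the walk contain a repetition, so there are infinitely many minimal ones.

Consider a minimal repetition, with length $c=j-i$ and center $z=(i+j)/2$. Since $G$ has neither a path nor a cycle of length $a$, we have $2\le c<a$. In particular $c\notin\delta\mathbb Z$. By (1), we have $i-\phi\equiv\pm(j-\phi)\pmod\delta$. The plus sign would give $c\in\delta\mathbb Z$. Therefore
$$z\in\phi+\tfrac\delta2\mathbb Z,\tag{2}$$
and $M$ is symmetric about $z$.

Put $\tilde c=c$ if $c\ge3$, and $\tilde c=0$ if $c=2$. We claim that
$$z\in M\iff\mu(\tilde c)\text{ is odd}.\tag{3}$$
If $c=2$, the walk turns around at $z$, so $z\in M$, and $\mu(0)=1$. Let $c\ge3$, and let $k$ be the number of marks in the open interval $(i,j)$. We make three observations.

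- We have $k\ge1$, because $W$ is injective between consecutive marks.
- We have $c\le(k+1)\delta$, and equality is excluded. So $\lfloor c/\delta\rfloor\le k$.
- These marks give $k$ distinct points of $S$ on a cycle of length $c$. So $k\le\mu(c)$.

Hence $k=\mu(c)$. By the symmetry of $M$, the number $k$ is odd exactly if $z\in M$. This proves (3).

**Two consecutive repetitions.** Minimal repetitions are ordered in the same way by their left and by their right ends. Let $[i,j]$ and $[i',j']$ be consecutive in this order, with lengths $c,c'$ and centers $z<z'$. Then $[i+1,j'-1]$ contains no repetition. So $v_{i+1},\dots,v_{j'-1}$ is a path, and $j'-i\le a+1$. Put
$$\ell=i'-j=(j'-i)-c-c'\le a-3 .$$
By (2), the integer $2(z'-z)=(j'-i)+\ell$ is a positive multiple of $a$. It is at most $2a-2$, so it equals $a$. Consequently
$$c+2\ell+c'=a,\qquad \ell\ge-1,\qquad z'-z=b\cdot\tfrac\delta2 .$$

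If $\ell=-1$, then $j=i'+1$ and $j'-i=a+1$. Consider the $a$ distinct vertices
$$v_{i+1},\dots,v_{i'},\ v_{j'-1},v_{j'-2},\dots,v_j .$$
Since $v_{i'}=v_{j'}$ and $v_j=v_i$, they form a cycle in this order. This is impossible.

So $\ell\ge0$, and the walk from $v_i$ to $v_{j'}$ traces a dumbbell of perimeter $a$ with cycle lengths $\tilde c$ and $\tilde c'$. Here a repetition of length $2$ contributes no cycle and extends the bridge by one edge. By (2) and $z'-z=b\delta/2$, exactly one of $z,z'$ is a mark if and only if $b$ is odd. By (3), this says $\mu(\tilde c)+\mu(\tilde c')\equiv b\pmod2$. So the dumbbell is a $\delta$-obstruction, a contradiction. $\square$

### 3.4 Optimality

**Lemma 6.** *Every $\delta$-obstruction has the threshold $\delta$.*

*Proof.* Let $\delta=\frac ab$. The path of length $a$ holds $b+1$ points at spacing $\delta$, but at most $b$ strictly dispersed points. For $b\ge2$, the cycle of length $a$ holds $b$ points, but at most $b-1$ strictly dispersed points.

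Let $D(c_1,\ell,c_2)$ be a $\delta$-obstruction, and write $\mu_i=\mu(c_i)$. We first place $(b+\mu_1+\mu_2)/2$ points. If $c_i>0$, put $\mu_i$ points on the $i$-th cycle, at spacing $\delta$ and symmetric about the point opposite to $w_i$. If $c_i=0$, put one point on $w_i$. This group has distance
$$\rho_i=\tfrac12\big(c_i-(\mu_i-1)\delta\big)<\delta$$
from $w_i$. It is $\delta$-dispersed, since $2\rho_i\ge\delta$ whenever $\mu_i\ge2$. The two groups have distance
$$\rho_1+\ell+\rho_2=j\delta>0,\qquad\text{where } j=\tfrac12(b-\mu_1-\mu_2)+1 .$$
By the parity condition, $j$ is an integer. Add $j-1$ points at spacing $\delta$ on a shortest path between the groups. They lie on the bridge because $\rho_i<\delta$. The result is $\delta$-dispersed and has size $(b+\mu_1+\mu_2)/2\ge2$.

Now let $T$ be strictly $\delta$-dispersed, with $|T|\ge2$. Let $k_0$ of its points lie on the bridge, including its ends, and let $k_i$ lie on the rest of the $i$-th cycle. Then $k_i\le\mu_i$ for $i=1,2$. Let $e$ be the number of $i\in\{1,2\}$ with $k_i=0$.

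Walk once around the dumbbell, using the bridge twice. This closed walk has length $b\delta$ and makes $2k_0+k_1+k_2$ visits to $T$. Two successive visits are to the same point only when the walk turns at an end with $k_i=0$, which happens at most $e$ times. All other gaps between successive visits are longer than $\delta$, and there is at least one such gap. Thus $2k_0+k_1+k_2-e<b$, and
$$2|T|<b+k_1+k_2+e\le b+\mu_1+\mu_2 .\qquad\square$$

This completes the proof of Theorem 3.

### 3.5 Consequences

We use the conventions $\inf\emptyset=\infty$ and $\infty\text{-disp}(G)=1$.

**Corollary 7.** *Let $\mathcal C$ be a graph class closed under taking connected subgraphs. A number $\delta$ is a threshold of some graph in $\mathcal C$ if and only if $\mathcal C$ contains a $\delta$-obstruction. Further, let*
$$\delta^\star=\inf\{\delta'\ge\delta:\ \mathcal C\text{ contains a }\delta'\text{-obstruction}\}.$$
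*Then $\delta\text{-disp}(G)=\delta^\star\text{-disp}(G)$ for all $G\in\mathcal C$, and no number larger than $\delta^\star$ has this property.*

*Proof.* Apply Theorem 3(1) to a maximum $\delta$-dispersed set of $G\in\mathcal C$. We may assume that it has at least two points. We get $\delta'\ge\delta^\star$, which proves the equality. If $\delta$ is a threshold of $G$, then $\delta'=\delta$, so $\mathcal C$ contains a $\delta$-obstruction. The converse and the maximality of $\delta^\star$ follow from Theorem 3(2). $\square$

For example, in forests all numerators of thresholds are at most the length of a longest path. In bipartite graphs this holds for all odd numerators.

We now specialize to the setting of [8]. Every obstruction has a Hamiltonian path. So for $\delta=\frac ab$ in lowest terms, the least possible length $\Lambda(\delta)$ of a longest path in a $\delta$-obstruction is the minimum of the following numbers:

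- $a$;
- $a-1$, if $a\ge3$ and $b\ge2$;
- $\frac a2+\sum_{i:\,c_i>0}\big(\frac{c_i}2-1\big)$, for all $c_1,c_2\in\{0,3,4,\dots\}$ with $c_1+c_2\le a$, $\ c_1+c_2\equiv a$ and $\mu(c_1)+\mu(c_2)\equiv b\pmod 2$.

**Theorem 8.** *Let $\delta>0$ and $L\ge1$. Let $\delta^\star$ be the smallest rational $\delta'\ge\delta$ with $\Lambda(\delta')\le L$, or $\infty$ if there is none. Then $\delta\text{-disp}(G)=\delta^\star\text{-disp}(G)$ for every graph $G$ whose paths have length at most $L$. No number larger than $\delta^\star$ has this property.*

*Every fraction $\delta'$ with $\Lambda(\delta')\le L$ has numerator at most $2L-1$, and $\delta'=L-\frac12$ attains this bound.*

*Proof.* The choice $c_1=c_2=0$ is never allowed above, as it would make both $a$ and $b$ even. Hence each listed number is at least $(a+1)/2$. This bounds the numerator and shows that $\delta^\star$ is well defined. Now apply Corollary 7.

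For $\delta'=L-\frac12$, an obstruction with longest path $L$ is the single edge if $L=1$, the triangle if $L=2$, and $D(0,L-2,3)$ if $L\ge3$. $\square$

Since obstructions have Hamiltonian paths, Theorem 8 with $L=n-1$ is also optimal for graphs with at most $n$ vertices.

The gain over [8] can be more than a change of the numerator by an additive constant. Let $\delta=\frac a{a-1}$ with $a\ge3$. Then $\mu(c)\equiv c+1\pmod 2$ for all relevant $c$, so no dumbbell is an obstruction and $\Lambda(\delta)=a-1$. For $L\ge2$, a distance slightly above $1$ is therefore rounded to $1+\frac1L$, where [8] gives $1+\frac1{2L+1}$.

Finally, the numerator cannot be bounded in terms of induced paths.

**Proposition 9.** *For every $k\ge2$, some graph without an induced path of length $4$ has the threshold $\frac{2k-1}{k-1}$.*

*Proof.* Take vertices $x_1,\dots,x_k,y_1,\dots,y_k$ and the edges $\{x_i,y_j\}$ for $i\le j$. The neighborhoods of the $x_i$ are nested, so there is no induced path of length $4$. Checking the four routes between two points shows that the $k$ points $p(x_i,y_i,\frac{k-i}{k-1})$ have pairwise distance at least $2+\frac1{k-1}=\frac{2k-1}{k-1}$.

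Conversely, $k$ points at pairwise distance more than $2$ lie on disjoint edges. So they lie on the unique perfect matching, and hence on the path $y_1x_1y_2x_2\cdots y_kx_k$ of length $2k-1$. Two of them have distance at most $\frac{2k-1}{k-1}$. $\square$

## 4 Algorithmic Implications

If $\delta$ lies just above a fraction $\frac ab$ with small numerator, rounding up produces a large numerator. It is then cheaper to round down and ask for strictly $\frac ab$-dispersed sets.

**Lemma 10** $(\star)$**.** *Given positive integers $a,b$ and a tree decomposition of $G$ of width $t\ge2$, the maximum size of a strictly $\frac ab$-dispersed set can be computed in time $(at)^{O(t)}(bn)^{O(1)}$.*

Let $a_\delta(L)$ be the least positive integer $a$ with $\|a/\delta\|<\frac1{2L}$. Dirichlet's approximation theorem gives $a_\delta(L)\le2L$.

**Theorem 11.** *Fix an efficiently comparable irrational $\delta>0$. Given $G$, a tree decomposition of width $t\ge2$, and a bound $L\le n$ on the length of its paths, one can compute $\delta\text{-disp}(G)$ in time $(t\cdot a_\delta(L))^{O(t)}\,n^{O(1)}$.*

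*Proof.* Compute $a=a_\delta(L)$ and the integer $b=O(n)$ nearest to $a/\delta$. If $b=0$, then $\delta>2L$, and the answer is $1$ by Theorem 8. Let $b\ge1$. Every fraction $\frac{a'}{b'}\ne\frac ab$ with $a'<2L$ satisfies
$$\Big|\frac{b'}{a'}-\frac ba\Big|\ \ge\ \frac1{aa'}\ >\ \frac1{2La}\ >\ \Big|\frac1\delta-\frac ba\Big| .$$
So no such fraction lies between $\delta$ and $\frac ab$.

If $\delta<\frac ab$, Theorem 8 gives $\delta\text{-disp}(G)=\frac ab\text{-disp}(G)$, and we use Lemma 1. Now let $\delta>\frac ab$. A strictly $\frac ab$-dispersed set is $\delta_0$-dispersed for some $\delta_0>\frac ab$, and Theorem 8 rounds $\delta_0$ to a value above $\delta$. So $\delta\text{-disp}(G)$ is the maximum size of a strictly $\frac ab$-dispersed set, and we use Lemma 10. $\square$

## 5 Parameterized Hardness for Irrational Distance

For rational $\delta$, Lemma 1 shows that $\delta$-Dispersion is FPT for the parameter treewidth. We now classify the irrational distances. W[1]-hardness refers to parameterized many-one reductions.

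**Theorem 12.** *Let $\delta>0$ be irrational and efficiently comparable.*

1. *If $\delta$ is not a Liouville number, then $\delta$-Dispersion is W[1]-hard for the parameter $\mathsf{pw}+\mathsf{fvs}$. Unless ETH fails, it cannot be solved in time $f(\mathsf{pw})\,n^{o(\mathsf{pw})}$.*
2. *Let $\delta$ be a Liouville number, and assume the almost-everywhere ETH. Then $\delta$-Dispersion cannot be solved in time $f(\mathsf{pw})\,n^{o(\mathsf{pw})}$, but it is not W[1]-hard for the parameter treewidth.*

Our reduction follows the layout of Katsikarelis, Lampis and Paschos [12] for scattered sets. We encode the numbers in fractional parts of multiples of $1/\delta$. The density of these fractional parts was already used for NP-hardness in [8]. The next formula is a variant of the translation lemma of [8], and shows that only the fractional parts matter.

Let $H$ be a connected multigraph without loops. Let $G$ arise from $H$ by replacing each edge $e$ by a path of length $c_e\ge\max\{2,\delta\}$. An *offset vector* assigns a number $y_{v,e}\in[-\frac12,\frac12]$ to every incidence of a vertex $v$ and an edge $e$ of $H$, such that $y_{v,e}+y_{v,e'}\le0$ for distinct edges $e,e'$ at $v$.

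**Lemma 13** $(\star)$**.** *With the maximum taken over all offset vectors $y$,*
$$\delta\text{-disp}(G)=\max_y\sum_{e=\{u,v\}\in E(H)}\big\lfloor c_e/\delta+y_{u,e}+y_{v,e}\big\rfloor .$$

We reduce from Multicolored Clique, which is W[1]-hard [4]. An instance is a graph with $k\ge2$ color classes $V_1,\dots,V_k$, each identified with $\{1,\dots,N\}$. It asks for a clique with one vertex in each class. We may assume that every two classes are joined by an edge.

**Construction:** Put $\sigma=\frac1{20N}$ and $\eta=\frac\sigma7$. The multigraph $H$ has the following vertices: a vertex $o$; vertices $s_i,s_i'$ for each class; a vertex $g_{ij}$ for each pair $i<j$; and a vertex $u_f$ for each edge $f$ between two classes. Each edge of $H$ has a *label*. A *bundle* consists of $k+3$ parallel edges with the same label.

- For each $i$, add an edge $\{s_i,s_i'\}$ with label $\frac25$.
- For each edge $f$ between $V_i$ and $V_j$, add an edge $\{g_{ij},u_f\}$ with label $\frac9{20}$.
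- For each $i<j$, add a bundle between $o$ and $g_{ij}$ with label $\frac9{20}$.
- For each $f$ and each of its ends $\alpha\in V_i$, add a bundle between $u_f$ and $s_i$ with label $\frac25+\alpha\sigma$, and a bundle between $u_f$ and $s_i'$ with label $\frac25-\alpha\sigma$.

For an edge $e$ with label $\gamma$, let $c_e\ge\max\{2,\delta\}$ be the least integer such that the fractional part $\gamma_e$ of $c_e/\delta$ lies in $[\gamma,\gamma+\eta)$. All labels lie in $[\frac7{20},\frac9{20}]$, so $\gamma_e<\frac12$. Let $G$ be the resulting graph, and put $K=k+\binom k2$.

**Lemma 14.** *There is a multicolored clique if and only if $\delta\text{-disp}(G)\ge K+\sum_e\lfloor c_e/\delta\rfloor$.*

*Proof.* For an offset vector, call $\lfloor\gamma_e+y_{u,e}+y_{v,e}\rfloor\in\{-1,0,1\}$ the *gain* of $e=\{u,v\}$. By Lemma 13, the inequality holds exactly if some offset vector has total gain at least $K$.

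$(\Rightarrow)$ Let the vertices $\alpha_i\in V_i$ form a clique. Define
$$x(s_i)=\tfrac3{10}+\alpha_i\sigma,\qquad x(s_i')=\tfrac3{10}-\alpha_i\sigma,\qquad x(g_{ij})=\tfrac9{20}.$$
Let $x(u_f)=\frac1{10}$ for the edges $f$ of the clique, and $x=0$ elsewhere. Select all edges $\{s_i,s_i'\}$, and the edges $\{g_{ij},u_f\}$ with $f$ in the clique. These $K$ edges form a matching. Put $y_{v,e}=x(v)$ if $e$ is selected, and $y_{v,e}=-x(v)$ otherwise. This is an offset vector.

For a selected edge $\{u,v\}$, the label plus $x(u)+x(v)$ equals $1$, so its gain is $1$. For every other edge, $x(u)+x(v)$ is at most the label, so its gain is $0$.

$(\Leftarrow)$ Let $y$ have total gain at least $K$. Put $x(v)=\max\{0,\max_e y_{v,e}\}$. All but at most one of the edges $e$ at $v$ satisfy $y_{v,e}\le-x(v)$.

Since $\gamma_e<\frac12$, an edge of gain $1$ has positive offsets at both ends. So these edges form a matching. Every edge of $H$ is incident with one of the $K+k$ vertices $s_i,s_i',g_{ij}$. Hence at most $K+k$ edges have gain $1$, and therefore at most $k$ edges have gain $-1$.

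Consider a bundle between $u$ and $v$ with label $\gamma$. At least $k+1$ of its edges satisfy both $y_{u,e}\le-x(u)$ and $y_{v,e}\le-x(v)$. One of these has non-negative gain. Therefore
$$x(u)+x(v)<\gamma+\eta<\tfrac12 .\tag{4}$$
In particular, no edge of a bundle has gain $1$. To reach total gain $K$, every edge $\{s_i,s_i'\}$ must have gain $1$, and every $g_{ij}$ must have an edge $\{g_{ij},u_f\}$ of gain $1$. Call these $f$ *chosen*. We obtain
$$x(s_i)+x(s_i')>\tfrac35-\eta,\qquad x(g_{ij})+x(u_f)>\tfrac{11}{20}-\eta\quad\text{for chosen }f.$$
By (4), $x(g_{ij})<\frac9{20}+\eta$. So $x(u_f)>\frac1{10}-2\eta$ for every chosen $f$.

Let two chosen edges have ends $\alpha,\alpha'\in V_i$. Again by (4),
$$x(s_i)<\tfrac3{10}+\alpha\sigma+3\eta,\qquad x(s_i')<\tfrac3{10}-\alpha'\sigma+3\eta .$$
Adding these gives $(\alpha-\alpha')\sigma>-7\eta=-\sigma$, so $\alpha\ge\alpha'$. By symmetry $\alpha=\alpha'$. Hence the chosen edges form a multicolored clique. $\square$

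**Lemma 15.** *The graph $G$ has $\mathsf{fvs}\le2k+1$ and $\mathsf{pw}\le2k+4$. If $q\ge420N$ is the denominator of a convergent of $1/\delta$, then $G$ has $O(k^3N^2q)$ vertices, and the reduction takes time polynomial in $k,N,q$.*

*Proof.* Deleting $o$ and all $s_i,s_i'$ leaves paths and subdivided trees of depth at most two. These have pathwidth at most $3$.

Let $p/q$ be the convergent, and let $c_0=\lceil\max\{2,\delta\}\rceil$. For $0\le i<q$, the number $(c_0+i)/\delta$ differs by less than $1/q$ from $c_0/\delta+ip/q$. Modulo $1$, the latter $q$ numbers are equally spaced. Since $1/q\le\eta/3$, one of them lies in the middle third of $[\gamma,\gamma+\eta)$. Hence $c_e<c_0+q$. We find $c_e$ by trying all candidates, using comparisons of $\delta$ with rationals. Finally, $H$ has $O(k^3N^2)$ edges. $\square$

*Proof of Theorem 12.* We use a standard reduction from 3-SAT. Split a formula with at most $m$ clauses into $k$ groups of at most $\lceil m/k\rceil$ clauses. The vertices of class $i$ are the satisfying assignments of the variables of group $i$, and consistent assignments are adjacent. After padding with isolated vertices, this is an equivalent Multicolored Clique instance with $N=8^{\lceil m/k\rceil}$.

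Let $q(N)$ be the least denominator of a convergent of $1/\delta$ that is at least $420N$. Constants in exponents below may depend on $\delta$, but not on $k$.

*Lower bounds.* Suppose $\delta$ is not a Liouville number. Since $\|q_i/\delta\|<1/q_{i+1}$, there is an $r$ with $q_{i+1}<q_i^{\,r}$ for all large $i$. Thus $q(N)=N^{O(1)}$, and Lemmas 14 and 15 prove W[1]-hardness.

Now let $\delta$ be any efficiently comparable irrational. Suppose there is an algorithm with running time $f(\mathsf{pw})\,n^{g(\mathsf{pw})}$, where $g(t)=o(t)$. We may take $f$ and $g$ non-decreasing, with $g\ge1$. For fixed $k$, the two reductions give an algorithm for 3-SAT. Whenever $q(N)\le N^{O(1)}$, its running time is
$$T(m)=O_k\big(2^{O(g(2k+4)/k)\,m}\big).$$
Given $\varepsilon>0$, this is at most $2^{\varepsilon m}$ if $k$ is fixed large enough and $m$ is large.

If $\delta$ is not a Liouville number, the bound on $q(N)$ holds for all $m$, which contradicts ETH. In general, for every large $q_i$ there is an $m$ with $420N\le q_i<8\cdot420N$. So the bound holds for infinitely many $m$, which contradicts the almost-everywhere ETH.

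*Liouville numbers do not give W[1]-hardness.* Suppose that Multicolored Clique reduces to $\delta$-Dispersion in time $f(k)N^C$, and that the resulting graph has treewidth at most $g(k)$. Fix $k$, and put $t=\max\{2,g(k)\}$. A formula with at most $m$ clauses becomes a graph of treewidth at most $t$ with at most $n_m=f(k)\,8^{C\lceil m/k\rceil}$ vertices. We compute a tree decomposition in linear time [2] and apply Theorem 11 with $L=n$.

There are infinitely many $a$ with $\|a/\delta\|<a^{-t}$. For each large such $a$, let $m$ be maximal with $2n_m\le a^t$. Then $a_\delta(n)\le a$ for all $n\le n_m$, and $a^t<2\cdot8^Cn_m$. For these infinitely many $m$,
$$T(m)\ \le\ O_k\big(a^{O(t)}\,n_m^{O(1)}\big)\ =\ O_k\big(n_m^{O(1)}\big)\ =\ O_k\big(2^{O(Cm/k)}\big).$$
For large $k$, this contradicts the almost-everywhere ETH. $\square$

## A Algorithmic Implications

### A.1 Proof of Lemma 10

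We use dynamic programming over the tree decomposition. Only the order of the fractional parts of distances will matter, as in the region construction for timed automata [1].

Replace every edge by a path of length $b$. This multiplies all distances by $b$, and it does not increase the width, since $t\geq2$. So we may assume $b=1$. Call a set *feasible* if it is strictly $a$-dispersed.

**Profiles.** Partition $P(G)$ into *cells*, namely the vertices and the open edges. A feasible set has at most one point in each cell. Root the decomposition and modify it so that every inner node has two children, and every cell is assigned to its own leaf, whose bag contains the vertex or both ends of the edge. Let $B_x$ be the bag of a node $x$, and let $P_x$ be the union of the cells assigned below $x$.

The *profile* of $S\subseteq P_x$ is the vector
$$\pi(v)=\min\{a+1,\ d(v,S)\},\qquad v\in B_x .$$
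Let $T_x(\pi)$ be the largest size of a feasible set $S\subseteq P_x$ with profile $\pi$, or $-\infty$ if there is none.

Let $x$ have children $y,z$. Every path from $P_y$ to $B_x$ meets $B_y$. So a set with profile $\pi_y$ at $y$ has the following profile at $x$:
$$\bar\pi_y(w)=\min\Big\{a+1,\ \min_{v\in B_y}\big(\pi_y(v)+d(v,w)\big)\Big\}.$$
The same holds for $z$. Every path from $P_y$ to $P_z$ meets $B_x$. Hence the union of feasible sets with profiles $\pi_y$ and $\pi_z$ is feasible exactly if
$$\bar\pi_y(w)+\bar\pi_z(w)>a\qquad\text{for all }w\in B_x .$$
In this case we call the two profiles *compatible*. The union has the profile $\min\{\bar\pi_y,\bar\pi_z\}$.

**Symmetries.** Let $\Gamma$ be the group of increasing bijections $h:\mathbb R\to\mathbb R$ with $h(\xi+1)=h(\xi)+1$ and $h(-\xi)=-h(\xi)$. Every increasing bijection of $[0,\frac12]$ extends to exactly one $h\in\Gamma$. The group acts on $P(G)$ by $p(u,v,\lambda)\mapsto p(u,v,h(\lambda))$. This action preserves the cells, and $d(v,hp)=h(d(v,p))$ for every vertex $v$.

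For points in different cells, $d(p,q)$ is the minimum of $d(p,v)+d(v,q)$ over all vertices $v$. Moreover, $\alpha+\beta>a$ is equivalent to $h(\alpha)+h(\beta)>a$, since $h(a-\beta)=a-h(\beta)$. So $\Gamma$ preserves feasibility, and
$$T_x(h\circ\pi)=T_x(\pi)\qquad\text{for all }h\in\Gamma .$$

Call $\pi$ and $h\circ\pi$ *equivalent*. Equivalence is easy to test. Corresponding entries must be the same half-integer or lie between the same two consecutive half-integers, and the numbers $\|\pi(v)\|$ must be ordered in the same way, including ties.

**The algorithm.** Let the *grid* consist of the multiples of $1/(4t+6)$. It has $2t+2$ points in $(0,\frac12)$. So any $2t+2$ real numbers can be mapped into the grid simultaneously by some $h\in\Gamma$. We store $T_x$ only for grid profiles, of which there are $(at)^{O(t)}$.

At a leaf, we try the empty set and each grid point of its cell, and assign the resulting sizes to all equivalent grid profiles, keeping the maximum. At an inner node,
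$$T_x(\pi)=\max\big(T_y(\pi_y)+T_z(\pi_z)\big),$$
where the maximum ranges over compatible grid profiles $\pi_y,\pi_z$ such that $\min\{\bar\pi_y,\bar\pi_z\}$ is equivalent to $\pi$.

Each term on the right is attained by a feasible set whose profile is equivalent to $\pi$. Conversely, for any feasible $S\subseteq P_x$, the profiles of $S\cap P_y$ and $S\cap P_z$ have at most $2t+2$ entries together. So some $h\in\Gamma$ moves both to the grid. This proves the recurrence. The answer is the largest entry at the root. $\square$

## B Hardness Results

### B.1 Proof of Lemma 13

Divide all lengths by $\delta$. The edge $e$ of $H$ then has length $\ell_e=c_e/\delta\ge1$, and points must have pairwise distance at least $1$.

$(\ge)$ Let $y$ be an offset vector. On $e=\{u,v\}$, place $\lfloor\ell_e+y_{u,e}+y_{v,e}\rfloor\ge0$ points at spacing $1$, starting at distance $\frac12-y_{u,e}$ from $u$. The last one has distance at least $\frac12-y_{v,e}$ from $v$ along $e$.

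A path between two of the placed points stays on one edge, or traverses a whole edge, or passes from an edge $e$ to another edge $e'$ at a common vertex $v$. In the first two cases its length is at least $1$. In the third case its length is at least $1-y_{v,e}-y_{v,e'}\ge1$.

$(\le)$ Given a dispersed set, assign each point to one edge containing it. Let $k_e$ points be assigned to $e$. For an end $v$ of $e$, let $r_{v,e}$ be the distance along $e$ from $v$ to the first assigned point. Replace it by $1$ if it exceeds $1$ or if $k_e=0$. Put $y_{v,e}=\frac12-r_{v,e}$.

For distinct edges $e,e'$ at $v$ we have $r_{v,e}+r_{v,e'}\ge1$, so $y$ is an offset vector. For $e=\{u,v\}$ we have
$$\ell_e\ge r_{u,e}+r_{v,e}+k_e-1 .$$
For $k_e\ge1$ this follows from the spacing of the points, and for $k_e=0$ it follows from $\ell_e\ge1$. Hence $k_e\le\lfloor\ell_e+y_{u,e}+y_{v,e}\rfloor$. Summing over all edges proves the claim. $\square$
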